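\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoA}{Theorem}
\newtheorem{corA}[theoA]{Corollary}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}\newcommand{\bU}{\mathbf U}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\FF}{\mathbb F}\newcommand{\KK}{\mathbb K}
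\newcommand{\QQ}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\Lie}{\mathrm{Lie}}

\title{\bf The Brown complex of a finite reductive group\\ at an arbitrary non-defining prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossi proved that, under several restrictions on the prime $\ell$, the Brown complex of a finite reductive group is equivariantly homotopy equivalent to the complex of proper $e$-split Levi subgroups. We determine exactly when such an equivalence exists. We also give a description of the Brown complex that holds at every non-defining prime, including bad primes and the prime $2$: it arises from the complex of $e$-split Levi subgroups by attaching cones indexed by certain isolated elementary abelian subgroups. Finally, we prove a rational Solomon--Tits theorem in this setting. Once the field size exceeds an absolute constant, the complex of $e$-split Levi subgroups is Cohen--Macaulay over $\QQ$, for every type, every rank and every $e$.
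\end{abstract}

\section*{Introduction}

Let $G$ be a finite group and $\ell$ a prime. The order complex $\Delta(\cS_\ell^\star(G))$ of the poset of non-trivial $\ell$-subgroups, named after Brown \cite{Bro75}, records how the $\ell$-local subgroups of $G$ fit together. For a finite reductive group in characteristic $\ell$ it is completely understood. Quillen \cite{Qui78} showed that it has the homotopy type of the Tits building, and by the Solomon--Tits theorem its homology lies in a single degree. This paper is about the counterparts of these two facts at the other primes.

Throughout, $\bG$ is a connected reductive group over $\FF=\overline{\FF}_p$ and $F$ is a Frobenius endomorphism giving $\bG$ an $\FF_q$-structure. For a prime $\ell\neq p$ we write $e_\ell(q)$ for the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. We write $\cL_e^\star(\bG,F)$ for the poset of proper $e$-split Levi subgroups in the sense of Brou\'e and Malle \cite{BM92}. Rossi \cite[Theorem A]{Ros23a} proved that
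\[\Delta\big(\cS_\ell^\star(\bG^F)\big)\simeq_{\bG^F}\Delta\big(\cL_{e_\ell(q)}^\star(\bG,F)\big)\]
under the following hypotheses: $\ell$ is odd and good for $\bG$; it divides none of $|Z(\bG)^F|$, $|Z(\bG_{\rm sc})^F|$ and $|Z(\bG^*)^F:Z^\circ(\bG^*)^F|$; and $\ell\neq3$ if there is a component of type ${}^3\mathbf D_4$. A version for Brauer pairs followed in \cite{Ros23b}. In connection with his applications, Rossi asked whether the restrictions on $\ell$ can be weakened.

Our first theorem gives the exact range of the equivalence. We call $\ell$ \emph{exceptional} for $(\bG,F)$ if some rational component (see Section \ref{sec:generic}) satisfies one of the following:
\begin{itemize}
\item $\ell$ is bad for its root system;
\item it has type ${}^3\mathbf D_4$ and $\ell=3$;
\item it has type $\mathbf A_{n-1}^\epsilon(Q)$ and $\ell$ divides $\gcd(n,Q-\epsilon)$;
\item it has type $\mathbf A_{n-1}^\epsilon(Q)$, $\ell=2$ and $Q\equiv-\epsilon\pmod 4$.
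\end{itemize}
Here $\epsilon=1$ for linear and $\epsilon=-1$ for unitary groups. A non-trivial central $\ell$-subgroup makes the Brown complex contractible. To allow for a centre we therefore use the poset $\cS_\ell^\star(\bG^F,Z)$ of $\ell$-subgroups strictly containing the Sylow $\ell$-subgroup $Z$ of $Z(\bG)^F$. For $Z=1$ this is $\cS_\ell^\star(\bG^F)$.

\begin{theoA}\label{thm:A}
Let $(\bG,F)$ be a finite reductive group, $\ell\neq p$ any prime, $e=e_\ell(q)$ and $Z=Z(\bG)^F_\ell$. There is a $\bG^F$-homotopy equivalence
\[\Delta\big(\cS_\ell^\star(\bG^F,Z)\big)\simeq_{\bG^F}\Delta\big(\cL_e^\star(\bG,F)\big)\]
if and only if $\ell$ is not exceptional for $(\bG,F)$, or $\ell=3$ and $(\bG,F)$ has a rational component $\mathbf A_1(2)$. In the latter case both complexes are $\bG^F$-contractible.
\end{theoA}

For odd $\ell$, the equivalence at non-exceptional primes also follows by applying Rossi's theorem to the adjoint group, and for $\ell=2$ it is close to Quillen's treatment of $\GL_n(q)$ in \cite[Section 12]{Qui78}. The main content of Theorem \ref{thm:A} is the converse.

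A statement valid at all primes thus needs a correction term, which our second theorem supplies. An elementary abelian $\ell$-subgroup $E\leq\bG^F$ is called \emph{$e$-isolated} if the centre of the reductive group $C_\bG^\circ(E)$ contains no non-trivial $\Phi_e$-torus. Let $\mathcal B(E)$ be the Tits building of proper non-trivial subgroups of $E$.

\begin{theoA}\label{thm:B}
Let $\ell\neq p$ be any prime not dividing $|Z(\bG)^F|$, and let $e=e_\ell(q)$. Up to $\bG^F$-homotopy equivalence, $\Delta(\cS_\ell^\star(\bG^F))$ is obtained from $\Delta(\cL_e^\star(\bG,F))$ by equivariantly attaching a cone over the join
\[\mathcal B(E)*\Delta\big(\cL_e^\star(C_\bG^\circ(E),F)\big)\]
for each $e$-isolated subgroup $E\neq1$, in order of increasing $|E|$.
\end{theoA}

Under Rossi's hypotheses there are no such subgroups $E$, and his theorem is recovered. Theorem \ref{thm:B} also extends to all primes the rewriting of the Kn\"orr--Robinson and Dade alternating sums obtained in \cite[Corollary D and Section 4.3]{Ros23a}.

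\begin{corA}\label{cor:C}
In the situation of Theorem \ref{thm:B}, let $f$ be an integer-valued function on the conjugacy classes of subgroups of $\bG^F$. Then
\[\sum_{\sigma}(-1)^{n}f(\bG^F_\sigma)=\sum_{(\rho,\tau)}(-1)^{r+s}f(\bG^F_\rho\cap\bG^F_\tau),\]
where both sums are over $\bG^F$-orbits and:
\begin{itemize}
\item $\sigma=\{1=P_0<\dots<P_n\}$ is a chain of $\ell$-subgroups;
\item $\rho=\{1=E_0<\dots<E_r\}$ is a chain of elementary abelian $\ell$-subgroups with $E_r$ $e$-isolated;
\item $\tau=\{C_\bG^\circ(E_r)=\bL_0>\dots>\bL_s\}$ is a chain of $e$-split Levi subgroups of $C_\bG^\circ(E_r)$.
\end{itemize}
\end{corA}

These results raise the problem of computing the homology of $\Delta(\cL_e^\star(\bG,F))$. Its dimension is $a_e(\bG)-1$, where $a_e(\bG)$ is the multiplicity of $\Phi_e$ in the order polynomial of $\bG_\ad$. For $e=1$ it is Cohen--Macaulay, by a theorem of Piterman, Shareshian and Welker \cite{PSW25} that generalises Quillen's result for $\GL_n(q)$. For $e>1$ the results we know of concern classical groups. Das \cite{Das95} proved simple connectivity of the Quillen complex of $\GL_n(q)$ in $\ell$-rank at least three. For the closely related poset of non-degenerate subspaces of an $n$-dimensional unitary space, the Cohen--Macaulay property was proved by Devillers, K\"ohl and M\"uhlherr \cite{DKM09} when $q$ is exponentially large in $n$, and over $\QQ$ by Piterman and Welker \cite{PW22} when $n<q+1$. The bound in our next theorem is independent of the type, of the rank and of $e$.

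\begin{theoA}\label{thm:D}
\begin{enumerate}
\item There is an absolute constant $q_0$ such that $\Delta(\cL_e^\star(\bG,F))$ is Cohen--Macaulay over $\QQ$ for every finite reductive group $(\bG,F)$ with $q\geq q_0$ and every $e\geq1$.
\item Let $(\bG,F)$ be simple of rank at least two and of type ${}^2\mathbf A_n$, $\mathbf D_{2n}$, ${}^2\mathbf D_{2n+1}$, ${}^2\mathbf E_6$, $\mathbf E_7$ or $\mathbf E_8$. Then $\Delta(\cL_2^\star(\bG,F))$ is Cohen--Macaulay over $\QQ$ if and only if $q\geq3$.
\end{enumerate}
\end{theoA}

\begin{corA}\label{cor:E}
Let $q\geq q_0$, let $\ell\neq p$ be a prime and let $e=e_\ell(q)$.
\begin{enumerate}
\item If $\ell$ is not exceptional, then the reduced rational homology of $\Delta(\cS_\ell^\star(\bG^F,Z(\bG)^F_\ell))$ is concentrated in degree $a_e(\bG)-1$.
\item For every $\ell$, the reduced rational homology of $\Delta(\cS_\ell^\star(\bG^F))$ is concentrated in the degrees $r+a_e(C_\bG^\circ(E))-1$, where $E$ is $e$-isolated of order $\ell^r$ and $r\geq0$.
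\end{enumerate}
\end{corA}

These are vanishing statements. Non-vanishing is the subject of Quillen's conjecture, for which see the recent preprint \cite{OAI26}. We do not compute $q_0$, and we do not know whether Theorem \ref{thm:D}(i) holds with integer coefficients. Its proof uses the method of angles between subspaces, due to Dymara and Januszkiewicz \cite{DJ02} and sharpened by Kassabov \cite{Kas11} and by Grinbaum-Reizis and Oppenheim \cite{GO19}.

Section \ref{sec:background} recalls what we need about posets and generic Sylow theory. Theorem \ref{thm:B}, Corollary \ref{cor:C} and Theorem \ref{thm:A} are proved, in this order, in Section \ref{sec:primes}. Section \ref{sec:ST} contains the proofs of Theorem \ref{thm:D} and Corollary \ref{cor:E}.

\section{Background material}\label{sec:background}

\subsection{Posets and equivariant homotopy equivalences}

We apply topological terms to a poset through its order complex. The empty complex has reduced homology in degree $-1$. Let $\cA_\ell^\star(G)$ be the poset of non-trivial elementary abelian $\ell$-subgroups of $G$.

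\begin{lem}[\cite{Qui78,TW91}]\label{lem:posets}
Let $G$ be a finite group.
\begin{enumerate}
\item Two maps of $G$-posets $\varphi,\psi$ with $\varphi(x)\leq\psi(x)$ for all $x$ are $G$-homotopic.
\item A map of $G$-posets $\varphi:\mathcal X\to\mathcal Y$ is a $G$-homotopy equivalence if $\varphi^{-1}(\mathcal Y_{\leq y})$ is $G_y$-contractible for all $y\in\mathcal Y$.
\item The inclusion $\cA_\ell^\star(G)\subseteq\cS_\ell^\star(G)$ is a $G$-homotopy equivalence.
\end{enumerate}
\end{lem}

A graded poset is \emph{Cohen--Macaulay over $\QQ$} if, after a minimum and a maximum are adjoined, every open interval has reduced rational homology only in its top degree. The following facts can be found in \cite{Bjo95}.
\begin{itemize}
\item Geometric lattices are Cohen--Macaulay (Folkman).
\item A pure complex is \emph{shellable} if its facets can be ordered so that the faces of each facet $c$ lying in no earlier facet form an interval $\{\sigma\mid\rho_c\subseteq\sigma\subseteq c\}$. Such a complex is a wedge of top-dimensional spheres. Any two facets containing a face $\sigma$ are joined by a sequence of adjacent facets containing $\sigma$. Finite Coxeter complexes, and barycentric subdivisions of joins of finite sets, are shellable.
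\item (Carrier lemma.) Suppose that to each simplex $\sigma$ of a complex we assign, monotonically, a subspace $C(\sigma)$ of a fixed space. If each $C(\sigma)$ is $(\dim\sigma-1)$-connected, then some map sends each $\sigma$ into $C(\sigma)$. If each $C(\sigma)$ is contractible, then any two such maps are homotopic.
\end{itemize}

\subsection{Generic Sylow theory}\label{sec:generic}

We refer to \cite{BM92} and \cite[Section 3.5]{GM20}. Fix $e\geq1$ and a primitive $e$-th root of unity $\zeta\in\mathbb C$. On the cocharacter lattice $Y(\bT)$ of an $F$-stable torus, $F$ acts as $q\phi$ with $\phi$ of finite order. Let $V_e(\bT)$ be the $\zeta$-eigenspace of $\phi$ in $Y(\bT)\otimes\mathbb C$. The torus is a \emph{$\Phi_e$-torus} if $\Phi_e(\phi)=0$, and the \emph{$e$-split Levi subgroups} are the centralisers of $\Phi_e$-tori. They form a poset $\cL_e(\bG,F)$ with maximum $\bG$. The maximal $\Phi_e$-tori of $\bG$ are conjugate under $\bG^F$. If $e=e_\ell(q)$, then $\ell$ divides $|\bS^F|$ for each $\Phi_e$-torus $\bS\neq1$.

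For an $F$-stable connected reductive subgroup $\bL$, let $\bS_\bL$ be the largest $\Phi_e$-torus in $Z(\bL)$. An $F$-stable Levi subgroup $\bL$ is $e$-split if and only if $\bL=C_\bG(\bS_\bL)$. A root that vanishes on a subspace also vanishes on its Galois conjugates. So $\bL$ is $e$-split if and only if its roots, relative to an $F$-stable maximal torus of $\bL$, are exactly the roots of $\bG$ that vanish on $V_e(Z^\circ(\bL))$.

The poset $\cL_e(\bG,F)$ depends only on $\bG_\ad$. Write $\bG_\ad=\bG_1\times\dots\times\bG_s$, where each $\bG_i$ is the product of one $F$-orbit of simple factors. Then $\cL_e(\bG,F)=\prod_i\cL_e(\bG_i,F)$, so $\Delta(\cL_e^\star(\bG,F))$ is homeomorphic to the join of the complexes $\Delta(\cL_e^\star(\bG_i,F))$. If $\bG_i$ has $m$ simple factors and $\bH$ is one of them, then $(\bH,F^m)$ is defined over $\FF_{q^m}$ and is called a \emph{rational component}. Projection to $\bH$ identifies $\bG_i^F$ with $\bH^{F^m}$, and $\zeta$-eigenspaces with $\zeta^m$-eigenspaces. Hence it identifies $\cL_e(\bG_i,F)$ with $\cL_{e'}(\bH,F^m)$, where $e'=e/\gcd(e,m)$. If $e=e_\ell(q)$ then $e'=e_\ell(q^m)$. We use these remarks to reduce statements to simple groups.

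We often use that $\bG^F=\bT^FO^{p'}(\bG^F)$ for every $F$-stable maximal torus $\bT$. If $\bG$ is simple and adjoint, then $O^{p'}(\bG^F)$ is the image of $\bG_{\rm sc}^F$ and has index $|Z(\bG_{\rm sc})^F|$. Moreover $\bG^F$ is then almost simple, unless it is $\PGL_2(2)$, $\PGL_2(3)$ or $\PGU_3(2)$; see \cite[Chapter 2]{GLS98}.

\section{The Brown complex at an arbitrary prime}\label{sec:primes}

In this section $\ell\neq p$ and $e=e_\ell(q)$.

\subsection{Isolated subgroups}

Assume here that $\ell\nmid|Z(\bG)^F|$. Then $\bS_\bG=1$, so the trivial subgroup is $e$-isolated and every non-trivial $\Phi_e$-torus has a proper centraliser. For $E\in\cA_\ell^\star(\bG^F)$ put
\[\cU_E=\{\bL\in\cL_e^\star(\bG,F)\mid E\leq\bL\},\qquad N_E=N_{\bG^F}(E).\]

\begin{lem}\label{lem:link}
Let $\bC=C_\bG^\circ(E)$. If $E$ is $e$-isolated, then $\cU_E\simeq_{N_E}\cL_e^\star(\bC,F)$. Otherwise $\cU_E$ is $N_E$-contractible.
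\end{lem}

\begin{proof}
For $\bL\in\cU_E$ the torus $\bS_\bL$ is non-trivial and centralises $E$, so it lies in $\bC$. Conversely, $C_\bG(\bS)\in\cU_E$ for every non-trivial $\Phi_e$-torus $\bS\leq\bC$.

Suppose that $\bS_\bC\neq1$. Then $\bS_\bL\bS_\bC$ is a $\Phi_e$-torus of $\bC$, and the inclusions
$\bL\geq C_\bG(\bS_\bL\bS_\bC)\leq C_\bG(\bS_\bC)$
contract $\cU_E$ equivariantly, by Lemma \ref{lem:posets}(i).

Suppose that $\bS_\bC=1$. Then $\varphi(\bL)=\bL\cap\bC=C_\bC(\bS_\bL)$ is a proper $e$-split Levi subgroup of $\bC$. For $\bM\in\cL_e^\star(\bC,F)$ put $\psi(\bM)=C_\bG(\bS_\bM)\in\cU_E$. Both maps are equivariant and order preserving, and $\varphi\psi(\bM)=C_\bC(\bS_\bM)=\bM$. Since $\bS_\bL\leq\bS_{\varphi(\bL)}$, we also have $\psi\varphi(\bL)\leq\bL$. Lemma \ref{lem:posets}(i) completes the proof.
\end{proof}

Rather than mapping one poset to the other, we place both inside a larger one. Mixed posets of this kind are a familiar device; see for instance \cite{PSW25}.

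\begin{proof}[Proof of Theorem \ref{thm:B}]
Order $\cM=\cA_\ell^\star(\bG^F)\cup\cL_e^\star(\bG,F)$ by inclusion of subgroups of $\bG$. For $\bL\in\cL_e^\star(\bG,F)$, the elements of order dividing $\ell$ in $\bS_\bL^F$ form a non-trivial central subgroup $E_\bL$ of $\bL$. The inclusions $E\leq EE_\bL\geq E_\bL$ show that $\cA_\ell^\star(\bL^F)$ is $N_{\bG^F}(\bL)$-contractible. By Lemma \ref{lem:posets}(ii) and (iii),
\[\cS_\ell^\star(\bG^F)\simeq_{\bG^F}\cA_\ell^\star(\bG^F)\simeq_{\bG^F}\cM.\]
Let $\cM_r\subseteq\cM$ consist of the Levi subgroups and of the subgroups $E$ with $|E|\leq\ell^r$, so that $\cM_0=\cL_e^\star(\bG,F)$. Distinct subgroups of order $\ell^r$ are incomparable. Hence $\Delta(\cM_r)$ arises from $\Delta(\cM_{r-1})$ by attaching, for each $E$ of order $\ell^r$, a cone over its link $\mathcal B(E)*\Delta(\cU_E)$.

The equivariant homotopy type of such an adjunction space is unchanged when its pieces are replaced by equivariantly homotopy equivalent ones. If $E$ is not $e$-isolated, then by Lemma \ref{lem:link} the link is $N_E$-contractible and the cone can be omitted. Otherwise $\cU_E$ can be replaced by $\cL_e^\star(C_\bG^\circ(E),F)$.
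\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For a finite $H$-poset $\mathcal X$ put $\lambda_H(\mathcal X)=\sum_\sigma(-1)^{\#\sigma}[H/H_\sigma]$ in the Burnside ring of $H$. Here $\sigma$ runs over the orbits of chains, the empty chain included. The mark of this element at $K\leq H$ is $-\tilde\chi(\mathcal X^K)$. So it is invariant under $H$-homotopy equivalence, and it is zero if $\mathcal X$ is $H$-contractible. Sorting the chains of $\cM$ by their largest finite term gives
\[\lambda_{\bG^F}\big(\cS_\ell^\star(\bG^F)\big)=\lambda_{\bG^F}\big(\cL_e^\star(\bG,F)\big)-\sum_{E}\mathrm{Ind}_{N_E}^{\bG^F}\Big(\lambda_{N_E}(\cM_{<E})\,\lambda_{N_E}(\cU_E)\Big),\]
where $E$ runs over the classes in $\cA_\ell^\star(\bG^F)$. Now use Lemma \ref{lem:link} and apply the linear map $[\bG^F/H]\mapsto f(H)$.
\end{proof}

\begin{rmk}
Taking $f(H)=|\bG^F:H|$ gives
\[\tilde\chi\big(\cS_\ell^\star(\bG^F)\big)=\sum_E(-1)^r\ell^{r(r-1)/2}\,\tilde\chi\big(\cL_e^\star(C_\bG^\circ(E),F)\big),\]
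summed over all $e$-isolated $E$, where $|E|=\ell^r$. For example, in $\PGL_2(5)\cong S_5$ with $\ell=2$ there are $15$ split tori. The non-trivial $1$-isolated subgroups are the $10$ subgroups generated by a transposition and the $20$ four-groups. The formula reads $-16=14+10-40$.
\end{rmk}

\subsection{Non-exceptional primes}

For odd $\ell$, the next statement is the input from Cabanes and Enguehard \cite[Chapter 22]{CE04} that is used in \cite{Ros23a}. We include a short proof.

\begin{prop}\label{prop:noisolated}
If $\bG$ is adjoint and $\ell$ is not exceptional, then $\bG^F$ has no non-trivial $e$-isolated subgroup.
\end{prop}

\begin{proof}
We may assume that $\bG$ is simple. Since $\ell\nmid|Z(\bG_{\rm sc})^F|$, every $E\in\cA_\ell^\star(\bG^F)$ lifts isomorphically to $\bG_{\rm sc}^F$. So we may replace $\bG$ by $\bG_{\rm sc}$.

If $\ell=2$, then $\bG^F=\SL_n^\epsilon(q)$ with $n$ odd and $\Phi_e=x-\epsilon$. The group $E$ has at least two eigenspaces on the natural module. Its centraliser is their stabiliser, whose connected centre is a non-trivial $\Phi_e$-torus.

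Let $\ell$ be odd. In a group with simply connected derived subgroup, the centraliser of a semisimple element is connected. If the element has $\ell$-power order and $\ell$ is good, then this centraliser is a Levi subgroup \cite[Proposition 2.1]{CE94}, again with simply connected derived subgroup. By induction, $\bM=C_\bG(E)$ is a Levi subgroup and $E\leq Z(\bM)$. The group $Z(\bM)/Z^\circ(\bM)$ is a quotient of $Z(\bG)$, on whose $\ell$-part $F-1$ is bijective. Hence $E\leq Z^\circ(\bM)$.

Let $\bT$ be an $F$-stable maximal torus of $\bM$, and regard $\phi$ as an automorphism of $\bT$. It acts on $E$ as a power map, so its $\ell$-part $\phi_\ell$ centralises $E$. The graph automorphism induced by $F$ has order prime to $\ell$, so $\phi_\ell$ lies in the Weyl group. It is therefore induced by an element of $C_\bG(E)=\bM$, and acts trivially on $Z^\circ(\bM)$. Thus $|Z^\circ(\bM)^F|$ is a product of numbers $\Phi_d(q)$ with $\ell\nmid d$. As $\ell$ divides this order, $d=e$ must occur, that is, $\bS_\bM\neq1$.
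\end{proof}

\subsection{Exceptional primes}

A subgroup $K$ with $O_\ell(K)\neq1$ fixes a point of the Brown complex. We rule out an equivalence by finding such a $K$ that fixes no point of $\cL_e^\star(\bG,F)$.

\begin{lem}\label{lem:normal}
If $O^{p'}(\bG^F)$ normalises a proper $e$-split Levi subgroup of $\bG$, then $\ell=3$ and $(\bG,F)$ has a rational component $\mathbf A_1(2)$.
\end{lem}

\begin{proof}
We may assume that $\bG$ is simple and adjoint. If $\bL$ is the Levi subgroup in question, then $\bG^F=\bL^FO^{p'}(\bG^F)$ normalises the non-trivial group $(\bS_\bL^F)_\ell$. Hence $\bG^F$ is not almost simple.

If $\bG^F=\PGL_2(3)\cong S_4$, then $\ell=e=2$ and $\bL^F$ is cyclic of order $4$, so it is not normal. If $\bG^F=\PGU_3(2)$, then $\ell=3$ and $e=2$. Here $\bL$ singles out one or three of the twelve non-isotropic points, which $\bG^F$ permutes transitively. This leaves $\PGL_2(2)$ with $\ell=3$.
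\end{proof}

\begin{prop}\label{prop:local}
Let $\bG$ be simple and adjoint, and let $\ell$ be exceptional. Then some $K\leq\bG^F$ with $O_\ell(K)\neq1$ normalises no proper $e$-split Levi subgroup. One can take $K\leq O^{p'}(\bG^F)$, except possibly when $\bG^F=\PGU_6(2)$.
\end{prop}

\begin{proof}
In Cases 1 and 2 we find $x\in\bG^F$ of order $\ell$ such that $\bC=C_\bG^\circ(x)$ and $K=O^{p'}(\bC^F)$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item $x\in K$ and $\bS_\bC=1$, and $\bC$ has no rational component $\mathbf A_1(2)$;
\item $x$ centralises every torus of $\bG$ that is normalised by $K$.
\end{enumerate}
This suffices. Indeed, if $K$ normalised some $\bL\in\cL_e^\star(\bG,F)$, then $\bS_\bL\leq\bC$ by (b). By (a), $C_\bC(\bS_\bL)$ would be a proper $e$-split Levi subgroup of $\bC$ normalised by $K$, contrary to Lemma \ref{lem:normal}.

\emph{Case 1: $\ell=2$, and either $\bG$ is not of type $\mathbf A$, or it has type $\mathbf A_{n-1}^\epsilon(q)$ with $n\geq3$ and $q\equiv-\epsilon\pmod4$.}

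Here $p$ is odd. Let $\alpha$ be the highest root for an $F$-stable Borel pair, and let $x=\alpha^\vee(-1)$. This is an involution in $\langle\bU_\alpha^F,\bU_{-\alpha}^F\rangle\leq K$. The roots of $\bC$ are $\pm\alpha$ and the roots orthogonal to $\alpha$. Outside type $\mathbf A$ only one simple root is not orthogonal to $\alpha$, so $\bC$ is semisimple. In type $\mathbf A$ the torus $Z^\circ(\bC)$ has $q-\epsilon$ rational points, whereas $\Phi_e(q)=q+\epsilon$. This proves (a).

For (b) it is enough to show that a long root element $u\neq1$ centralises every torus $\bS$ that it normalises. We may take $u\in\bU_\alpha$. Grade $\Lie(\bG)=\bigoplus_{i=-2}^2\mathfrak g_i$ by $\alpha^\vee$, so that $\mathfrak g_{\pm2}$ are the root spaces of $\pm\alpha$. The operator $\delta=\mathrm{Ad}(u)-1$ maps $\mathfrak g_i$ into $\bigoplus_{j\geq i+2}\mathfrak g_j$. Since $p$ is odd, $\delta^2$ maps $\mathfrak g_{-2}$ isomorphically onto $\mathfrak g_2$.

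The space $\Lie(\bS)$ is $\delta$-stable and contains no non-zero nilpotent element. For $v\in\Lie(\bS)$ we have $\delta^2v\in\mathfrak g_2$, so $\delta^2v=0$ and $v$ has no component in $\mathfrak g_{-2}$. Then $\delta v\in\mathfrak g_1\oplus\mathfrak g_2$, so $\delta v=0$. Thus $u$ induces an automorphism of finite order of $Y(\bS)$ that is trivial modulo the odd prime $p$. By Minkowski's lemma it is trivial.

\emph{Case 2: $\ell$ is odd and $\bG$ is not of type $\mathbf A$.}

We use the classification of elements of order $3$ and $5$ in \cite[Section 4.7]{GLS98}. For $\ell=3$, let $q\equiv\epsilon\pmod3$ and let $x$ generate the centre of a long root subgroup $K_1=\SL_3^\epsilon(q)$. Then $\bC$ has the following type.
\[\begin{array}{c|cccccc}
(\bG,F)&\mathbf G_2&{}^3\mathbf D_4&\mathbf F_4&\mathbf E_6^\pm&\mathbf E_7&\mathbf E_8\\\hline
\bC&\mathbf A_2&\mathbf A_2\bT_2&\mathbf A_2\mathbf A_2&\mathbf A_2\mathbf A_2\mathbf A_2&\mathbf A_2\mathbf A_5&\mathbf A_2\mathbf E_6
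\end{array}\]
The torus $\bT_2$ has order polynomial $\Phi_3$ or $\Phi_6$, while $e\leq2$. In the last four cases $x$ is also central in a subgroup $K_2\leq K$ that commutes with $K_1$ and is a central quotient of $\SL_3^\epsilon(q)$, $\SL_3(q^2)$, $\SL_6^\epsilon(q)$ or $\mathbf E_6^\epsilon(q)_{\rm sc}$. For $\ell=5$ and type $\mathbf E_8$ we take $x$ with $\bC$ of type $\mathbf A_4\mathbf A_4$. It generates the centre of a subgroup $K_1\leq K$ isomorphic to $\SL_5^\pm(q)$ or $\SU_5(q^2)$. In all cases (a) holds, and $x\in[K_i,K_i]$; this includes $K_i=\SU_3(2)$.

Suppose that $K$ normalises a torus $\bS$ on which $x$ acts non-trivially. Then all primitive $\ell$-th roots of unity are eigenvalues of $x$ on $Y(\bS)\otimes\mathbb C$, with a common multiplicity $\mu>0$. Each eigenspace is a $K$-module. On an irreducible $K_i$-constituent of such an eigenspace, $x$ is a non-trivial scalar of determinant $1$, so the dimension of the constituent is divisible by $\ell$. Hence $\ell\mid\mu$. When $K_2$ is present, the irreducible $K_1K_2$-constituents are tensor products, and $\ell^2\mid\mu$. So $\dim\bS\geq(\ell-1)\mu$ is at least $6$ in types $\mathbf G_2$ and ${}^3\mathbf D_4$, and at least $18$ otherwise. This exceeds the rank of $\bG$, which proves (b).

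\emph{Case 3: $\bG^F=\PGL_n^\epsilon(q)$ with $n=\ell k$ and $\Phi_e=x-\epsilon$.}

This covers all remaining possibilities, because for $n=2$ we are free to choose $\epsilon$. The group $\SL_\ell^\epsilon(q)$ contains an absolutely irreducible extraspecial subgroup $R$ of order $\ell^3$. It has exponent $\ell$ if $\ell$ is odd, and is quaternion if $\ell=2$. Each automorphism of $R$ that is trivial on $Z(R)$ is induced by a unique, hence $F$-fixed, element of $\PGL_\ell(\FF)$. These automorphisms induce $\SL_2(\ell)$ on $R/Z(R)$. So the normaliser $N$ of $R$ in $\SL_\ell^\epsilon(q)$ induces at least the derived subgroup of $\SL_2(\ell)$, and is irreducible on $R/Z(R)$.

Let $K$ be the image in $\bG^F$ of $N\otimes\SL_k^\epsilon(q)\leq\SL_n^\epsilon(q)$. The image of $R$ is a non-trivial normal $\ell$-subgroup of $K$. Suppose that $K$ normalises an $e$-split Levi subgroup. The centre of its preimage in $\GL_n(\FF)$ is a $\Phi_e$-torus, and is the unit group of a commutative semisimple subalgebra $A\subseteq M_n(\FF)$. We must show that $A=\FF$.

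Decomposing under conjugation by $R$ gives $A=\bigoplus_r r\otimes A_r$. Here $r$ runs over representatives of $R/Z(R)$, including $1$, and the $A_r\subseteq M_k(\FF)$ are subspaces stable under $\SL_k^\epsilon(q)$. The unit group of $A_1$ is a $\Phi_e$-torus of $\GL_k$. Lemma \ref{lem:normal} therefore gives $A_1=\FF$, unless $(k,q,\ell)=(2,2,3)$. Assume for the moment that we are not in this case.

If $0\neq b\in A_r$, then $(r\otimes b)^\ell\in1\otimes A_1$ is a scalar, and it is non-zero because $A$ is reduced. So $r\otimes b$ is a unit of $A$, whence $A_r=\FF b$. The group $\SL_k^\epsilon(q)$ is generated by $p$-elements, so it centralises $b$. It is absolutely irreducible, so $b$ is a scalar. Thus $A$ is spanned by $\{r\otimes1\mid r\in R\}\cap A$. This set corresponds to an $N$-stable abelian subgroup of $R$ containing $Z(R)$, which can only be $Z(R)$. Hence $A=\FF$.

Finally let $\bG^F=\PGU_6(2)$, and let $K$ be the image of the field extension subgroup $\GU_2(8)=C_9\times\SL_2(8)$ of $\GU_6(2)$. Then $O_3(K)\neq1$. The group $\SL_2(8)$ is irreducible on $\FF_4^6$ and has no proper subgroup of index at most $6$. So it preserves no non-trivial orthogonal decomposition, and normalises no proper $2$-split Levi subgroup.
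\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Gamma\cong\bG^F/Z(\bG)^F$ be the image of $\bG^F$ in $\bG_\ad^F=\prod_i\bG_i^F$. It is a normal subgroup containing each $\Gamma_i=O^{p'}(\bG_i^F)$. We may identify $\cS_\ell^\star(\bG^F,Z)$ with $\cS_\ell^\star(\Gamma)$, and $\cL_e^\star(\bG,F)$ with $\cL_e^\star(\bG_\ad,F)$.

If $\ell$ is not exceptional, then $\Gamma$ has $\ell'$-index in $\bG_\ad^F$, so $\cS_\ell^\star(\Gamma)=\cS_\ell^\star(\bG_\ad^F)$. The equivalence follows from Theorem \ref{thm:B} and Proposition \ref{prop:noisolated}.

Suppose that $\ell=3$ and $\bG_1^F=\PGL_2(2)$. Then $O_3(\Gamma)\neq1$, so $\cS_3^\star(\Gamma)$ is $\Gamma$-contractible. Also $\cL_2^\star(\bG_1,F)$ has a single element $\bT$. With $\bM=\bT\times\prod_{i>1}\bG_i$, the inclusions $\bL\geq\bL\cap\bM\leq\bM$ contract $\cL_2^\star(\bG_\ad,F)$ equivariantly.

Now assume that neither of these holds. We exhibit a subgroup of $\Gamma$ that has a fixed point on exactly one of the two posets. Let $\ell$ be exceptional for $\bG_1$, chosen with $\bG_1^F\neq\PGU_6(2)$ if possible, and put $K'=\prod_{i>1}\Gamma_i$. If the subgroup $K\leq\bG_1^F$ of Proposition \ref{prop:local} lies in $\Gamma$, then $K\times K'$ fixes $O_\ell(K)\in\cS_\ell^\star(\Gamma)$. By that proposition and Lemma \ref{lem:normal}, it fixes no element of $\cL_e^\star(\bG_\ad,F)$.

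Otherwise $\ell=3$, $q=2$ and $\Gamma\cap\bG_1^F=\mathrm{PSU}_6(2)$. By the choice of $\bG_1$, no factor $\bG_i^F$ is $\PGU_3(2)$, so all of them are almost simple. The subgroup $\SU_5(2)\times K'$ of $\Gamma$ normalises a proper $2$-split Levi subgroup. Let $P\leq\Gamma$ be a $3$-subgroup that it normalises. Then $P$ projects trivially to $\bG_i^F$ for $i>1$, so $P\leq\mathrm{PSU}_6(2)$. Since the simple group $\SU_5(2)$ is maximal in $\mathrm{PSU}_6(2)$ \cite{Atlas}, we get $P=1$.
\end{proof}

\section{A rational Solomon--Tits theorem}\label{sec:ST}

In this section $e$ is an arbitrary positive integer.

\subsection{Angles}

Let $U_1,U_2$ be subspaces of a finite-dimensional Euclidean space. Put $\cos(U_1,U_2)=\|P_1P_2-P_{12}\|$, where $P_1$, $P_2$ and $P_{12}$ are the orthogonal projections onto $U_1$, $U_2$ and $U_1\cap U_2$. We need Kassabov's inequality \cite[Section 4]{Kas11}: if $\cos(U_i,U_j)\leq c_{ij}<1$ for $1\leq i<j\leq3$, then
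\begin{equation}\label{eq:Kas}
\cos(U_1\cap U_3,\,U_2\cap U_3)\leq\frac{c_{12}+c_{13}c_{23}}{\sqrt{(1-c_{13}^2)(1-c_{23}^2)}}.
\end{equation}
The next lemma is a form of the decomposition theorem of \cite{GO19}.

\begin{lem}\label{lem:koszul}
Let $U_1,\dots,U_n$ be subspaces of $U$ with $\cos(U_i,U_j)\leq c_{ij}=c_{ji}$. Assume that the matrix with diagonal entries $1$ and off-diagonal entries $-c_{ij}$ is positive definite. Then the complex
\[\dots\longrightarrow\bigoplus_{i<j}U_i\cap U_j\longrightarrow\bigoplus_iU_i\longrightarrow U\longrightarrow0,\]
whose maps are alternating sums of inclusions, has homology only at $U$.
\end{lem}

\begin{proof}
Place $U$ in degree $0$. Let $(u_i)$ be a cycle of degree $1$ that is orthogonal to all boundaries. Then $u_i$ and $u_j$ have the same projection onto $U_i\cap U_j$, so $\langle u_i,u_j\rangle\geq-c_{ij}\|u_i\|\|u_j\|$. Expanding $\|\sum u_i\|^2=0$ and using positive definiteness, we find that all $u_i$ vanish. So there is no homology in degree $1$.

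The complex is the mapping cone of the inclusion of the complex for $(U_i\cap U_n)_{i<n}$ in $U_n$ into the complex for $(U_i)_{i<n}$ in $U$. Both families satisfy the hypothesis. For the first, this is because the bounds \eqref{eq:Kas} are the entries of the normalised Schur complement of the given matrix. By induction on $n$, the cone has no homology in degrees above $1$.
\end{proof}

For subgroups $H_1,H_2$ of a finite group $H$, put
\[\kappa(H;H_1,H_2)=\|P_{H_1}P_{H_2}-P_H\|,\qquad P_K=\frac1{|K|}\sum_{k\in K}k,\]
the norm being taken in the regular representation. If $\kappa<1$, then $H=\langle H_1,H_2\rangle$, and $\kappa$ bounds the cosine between the fixed spaces of $H_1$ and $H_2$ in any orthogonal representation. If $H=H_1H_2$ then $\kappa=0$. The number $\kappa$ depends only on the incidence graph of $H/H_1$ and $H/H_2$. For connected subgroups of maximal rank in a reductive group, it is therefore unchanged on passing to the adjoint group.

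\begin{lem}\label{lem:angle}
For each $r$ there is a decreasing function $\varepsilon_r(q)$ tending to $0$ with the following property. Let $(\bH,F)$ be a finite reductive group over $\FF_q$ of semisimple rank at most $r$. Let $\bH_1,\bH_2$ be $F$-stable connected reductive subgroups that generate $\bH$ and contain a common $F$-stable maximal torus $\bT$ of $\bH$. Then $\kappa(\bH^F;\bH_1^F,\bH_2^F)\leq\varepsilon_r(q)$.
\end{lem}

\begin{proof}
We combine a point count with the quasirandomness argument of \cite{Gow08}. We may assume that $q>3$ and that $\bH$ is adjoint. Embed $\bH$ in $\mathrm{End}(\Lie(\bH))$, where $F$ is the standard Frobenius map in a suitable basis. Below, $C$ denotes constants that depend only on $r$.

Let $k=\dim\bH$ and $\mathbf Y=(\bH_1\times\bH_2)^k$. The product map $\mu:\mathbf Y\to\bH$ is dominant. So there is a proper closed subset $\mathbf B\subset\bH$ outside which all fibres have dimension at most $\dim\mathbf Y-\dim\bH$. Up to a linear change of coordinates, the triples $(\bH,\bH_1,\bH_2)$ are geometric fibres of finitely many triples of schemes of finite type over $\mathbb Z$. By Noetherian induction we can therefore choose $\mathbf B$ so that $\mu^{-1}(\mathbf B)$ and all fibres of $\mu$ have degree at most $C$.

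A subvariety of affine space of degree $D$ and dimension $j$ has at most $Dq^j$ points over $\FF_q$. Moreover $|\mathbf Y^F|\geq(q-1)^{\dim\mathbf Y}$ and $|\bH^F|\leq(q+1)^{\dim\bH}$. Write $P_i=P_{\bH_i^F}$. The element $(P_1P_2)^k$ of the group algebra is the image under $\mu$ of the uniform measure on $\mathbf Y^F$. Splitting it along $\mathbf B$ gives $(P_1P_2)^k=\nu_1+\nu_2$, where $\nu_1$ has total mass at most $C/q$ and $0\leq\nu_2(g)\leq C/|\bH^F|$ for all $g$.

Let $\rho$ be a non-trivial irreducible complex representation of $\bH^F$. If $\rho$ is trivial on $O^{p'}(\bH^F)$, then it has no non-zero $\bT^F$-fixed vector, and $\rho(P_1)=0$. Otherwise $\rho$ is non-trivial on some homomorphic image of $\SL_2(q)$, so $\dim\rho\geq(q-1)/2$. By the Plancherel formula, $\dim\rho\cdot\|\rho(\nu_2)\|^2\leq|\bH^F|\sum_g\nu_2(g)^2\leq C$. Hence
\[\|\rho(P_1P_2)\|^{2k}=\|\rho(P_1P_2P_1)^k\|\leq\|\rho((P_1P_2)^k)\|\leq Cq^{-1/2}.\qedhere\]
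\end{proof}

\subsection{The coset poset}

From now on let $\bG$ be adjoint and $a=a_e(\bG)$. Fix a maximal $\Phi_e$-torus $\bS$ and an $F$-stable maximal torus $\bT\geq\bS$. The space $V=V_e(\bT)$ has dimension $a$. The roots that do not vanish on $V$ define an arrangement $\cH$ of hyperplanes of $V$ with intersection $0$. A \emph{flat} is an intersection of members of $\cH$, with $V$ included.

For a flat $X$, let $\bL_X\geq\bT$ be the Levi subgroup whose roots are those vanishing on $X$. It is $F$-stable, and $V_e(Z^\circ(\bL_X))=X$. By the criterion in Section \ref{sec:generic}, the map $X\mapsto\bL_X$ is an order-reversing bijection from the flats to the $e$-split Levi subgroups containing $\bL_V=C_\bG(\bS)$. We have $a_e(\bL_X)=\operatorname{codim}X$.

By the conjugacy of maximal $\Phi_e$-tori, each $e$-split Levi subgroup contains a $\bG^F$-conjugate of $\bL_V$. So $\cL_e^\star(\bG,F)$ is graded of dimension $a-1$. Each of its open intervals is either an interval of a geometric lattice or a poset $\cL_e^\star(\bL,F)$. It is thus Cohen--Macaulay over $\QQ$ if and only if every $e$-split Levi subgroup $\bL$, including $\bG$, satisfies
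\begin{equation}\label{eq:V}
\tilde H_i\big(\cL_e^\star(\bL,F);\QQ\big)=0\quad\text{for all }i<a_e(\bL)-1.
\end{equation}
This condition is vacuous or trivial when $a_e(\bL)\leq1$, so we assume $a\geq2$.

Let $\cF$ be the poset of non-zero flats, and let $\cC$ be the set of pairs $(X,g\bL_X^F)$ with $X\in\cF$ and $g\in\bG^F$. Order $\cC$ by $(X,g\bL_X^F)\leq(Y,g\bL_Y^F)$ whenever $X\subseteq Y$.

\begin{lem}\label{lem:transfer}
The rational reduced homology of $\cL_e^\star(\bG,F)$ is a direct summand of that of $\cC$.
\end{lem}

\begin{proof}
The assignment $\pi(X,g\bL_X^F)=g\bL_Xg^{-1}$ defines a simplicial map. Let $\sigma=\{\bM_0>\dots>\bM_j\}$ be a chain in $\cL_e^\star(\bG,F)$. The elements $g\in\bG^F$ with $g\bL_Vg^{-1}\leq\bM_j$ form a single double coset $\bM_j^FgN$, where $N=N_{\bG^F}(\bL_V)$.

Each such $g$ defines a lift $\sigma(g)$ of $\sigma$, with terms $(X_i,\bM_i^Fg)$ where $\bL_{X_i}=g^{-1}\bM_ig$. This lift depends only on $\bM_j^Fg$. Hence $t(\sigma)=|N|^{-1}\sum_{n\in N}\sigma(gn)$ does not depend on $g$. The same $g$ can be used for all faces of $\sigma$, so $t$ is a chain map. Clearly $\pi t$ is the identity.
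\end{proof}

Let $U_X$ be the space of real functions on $\bG^F$ that are right invariant under $\bL_X^F$. Then $U_X\subseteq U_Y$ for $X\subseteq Y$, and $U_0$ consists of the constants. The real cochain complex of $\cC$ has $j$-th term $\bigoplus U_{X_j}$, summed over the chains $X_0\subset\dots\subset X_j$ in $\cF$.

\subsection{Groups of bounded rank}

\begin{prop}\label{prop:bounded}
If $q$ is large enough in terms of the rank of $\bG$, then $\bG$ satisfies \eqref{eq:V}.
\end{prop}

\begin{proof}
For $A\subseteq\cH$ let $\bH_A$ be generated by $\bL_V$ and the $\bL_h$ with $h\in A$. This group is $F$-stable and connected. It is reductive, because it contains $\bT$ and is stable under a Chevalley involution. Let $U(A)$ be the space of right $\bH_A^F$-invariant functions, and $P_A$ the projection onto it. Then $U_X=U(\cH_X)$, where $\cH_X=\{h\in\cH\mid h\supseteq X\}$.

Following \cite{DJ02}, let $U^A$ be the orthogonal complement of $\sum_{B\supsetneq A}U(B)$ in $U(A)$. By downward induction, $U(A)=\sum_{B\supseteq A}U^B$. Let $u\in U^A$ and $v\in U^B$ be unit vectors with $A\neq B$. Then $P_{A\cup B}$ annihilates $u$ or $v$, so by Lemma \ref{lem:angle}
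\[|\langle u,v\rangle|=|\langle u,(P_AP_B-P_{A\cup B})v\rangle|\leq\varepsilon_r(q),\]
where $r$ is the rank of $\bG$. Once $\varepsilon_r(q)<2^{-|\cH|}$, the sum of the spaces $U^A$ is direct. The cochain complex of $\cC$ then splits as
\[\bigoplus_{A\subseteq\cH}U^A\otimes C^*(\cF,\cF_A;\mathbb R),\qquad\cF_A=\{X\in\cF\mid\cH_X\not\subseteq A\}.\]
The poset $\cF$ has a maximum, so it is contractible. The summand for $A=\cH$ contributes only the constants in degree $0$.

For $A\neq\cH$ we have $H^j(\cF,\cF_A)\cong\tilde H^{j-1}(\cF_A)$. The map sending $X$ to the intersection of the members of $\cH_X\setminus A$ retracts $\cF_A$ onto the poset of proper non-zero flats of the arrangement $\cH\setminus A$. That poset either has a minimum or is the proper part of a geometric lattice of rank $a$. So the summand has cohomology only in degree $a-1$, and Lemma \ref{lem:transfer} applies.
\end{proof}

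\subsection{A criterion in codimension two}

For groups of large rank we need a criterion that involves only flats of codimension two.

\begin{lem}\label{lem:generation}
For every $q$ and every flat $X$, the group $\bL_X^F$ is generated by the groups $\bL_Y^F$, where $Y\supseteq X$ is a flat of codimension at most two.
\end{lem}

\begin{proof}
Let $\bM$ be the product of an $F$-orbit of simple factors of $[\bL_X,\bL_X]$, and assume $\bM\not\leq\bL_V$. It suffices to show that $O^{p'}(\bM^F)$ lies in the subgroup so generated.

Some root of $\bM$ defines a hyperplane $h\supseteq X$, and $\bL_h\cap\bM$ is non-abelian. So there are an $F$-stable maximal torus $\bT'$ of $\bL_h$ and a non-trivial cocharacter $\lambda$ of $\bT'\cap\bM$ defined over $\FF_q$. Every root of $(\bL_X,\bT)$ vanishes on a flat $Y$ of codimension at most two with $X\subseteq Y\subseteq h$. Hence $\Lie(\bL_X)$ is the sum of the $\Lie(\bL_Y)$ for these $Y$. All these $\bL_Y$ contain $\bT'$, so every root subgroup of $(\bL_X,\bT')$ lies in one of them.

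Let $\bU^\pm$ be the unipotent radicals of the opposite parabolic subgroups of $\bM$ defined by $\pm\lambda$. Filter them by the weights of $\lambda$. The successive quotients are direct products of root subgroups, which $F$ permutes. By Lang's theorem, $(\bU^\pm)^F$ is generated by its intersections with the groups $\bL_Y^F$. Finally, $(\bU^+)^F$ and $(\bU^-)^F$ generate $O^{p'}(\bM^F)$ by \cite[Proposition 6.2]{BT73}.
\end{proof}

A \emph{model} for $\cH$ is a finite shellable complex $\Sigma$ whose vertices are vectors of $V$, with the following properties:
\begin{itemize}
\item each simplex $\sigma$ is linearly independent and its span $\langle\sigma\rangle$ is a flat;
\item for each $X\in\cF$, the subcomplex $\Sigma_X$ of simplices contained in $X$ is pure of dimension $\dim X-1$ and is $(\dim X-2)$-connected.
\end{itemize}
The \emph{walls} of a facet $c$ are the hyperplanes $h_v=\langle c\setminus\{v\}\rangle$ for $v\in c$. For walls $h\neq h'$ put
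\[\kappa(h,h')=\kappa(\bL_{h\cap h'}^F;\bL_h^F,\bL_{h'}^F).\]
The \emph{cosine matrix} of $c$ has diagonal entries $1$ and off-diagonal entries $-\kappa(h,h')$.

\begin{prop}\label{prop:criterion}
If $\cH$ has a model in which every facet has a positive definite cosine matrix, then $\bG$ satisfies \eqref{eq:V}.
\end{prop}

\begin{proof}
We first show that, for each face $\sigma$ of a facet $c$,
\begin{equation}\label{eq:intersection}
U_{\langle\sigma\rangle}=U_V\cap\bigcap_{v\in c\setminus\sigma}U_{h_v}.
\end{equation}
Let $K_c$ be generated by $\bL_V^F$ and the groups $\bL_{h_v}^F$ with $v\in c\setminus\sigma$. All numbers $\kappa(h,h')$ are less than $1$. So $K_c$ contains $\bL_{\langle\tau\rangle}^F$ for each face $\tau\supseteq\sigma$ of codimension at most two in $c$.

Let $c'\supseteq\sigma$ be a facet adjacent to $c$. Every codimension one face of $c'$ that contains $\sigma$ contains such a face $\tau$, so $K_{c'}\leq K_c$. Hence $K_c$ is the same for all facets $c\supseteq\sigma$. By purity, each flat $Y\supseteq\langle\sigma\rangle$ is spanned by a simplex containing $\sigma$. Lemma \ref{lem:generation} now gives $K_c=\bL_{\langle\sigma\rangle}^F$, which proves \eqref{eq:intersection}.

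Let $\mathcal Y$ be the regular cell complex with simplices $(\sigma,g\bL_{\langle\sigma\rangle}^F)$, for $\emptyset\neq\sigma\in\Sigma$ and $g\in\bG^F$. The faces of such a simplex are the pairs $(\tau,g\bL_{\langle\tau\rangle}^F)$ with $\emptyset\neq\tau\subseteq\sigma$. The augmented cochain complex of $\mathcal Y$ is $\bigoplus_{\sigma\in\Sigma}U_{\langle\sigma\rangle}$, the empty face included. A shelling of $\Sigma$ filters it with quotients $\bigoplus_{\rho_c\subseteq\sigma\subseteq c}U_{\langle\sigma\rangle}$.

By \eqref{eq:intersection}, each quotient is the complex of Lemma \ref{lem:koszul} for the subspaces $U_{h_v}\subseteq U_V$ with $v\in c\setminus\rho_c$, where $U_V$ sits in degree $a-1$. Thus $\mathcal Y$ has reduced real cohomology only in degree $a-1$.

It remains to pass from $\mathcal Y$ to $\cC$; a similar step for $e=1$ occurs in \cite{PSW25}. Taking spans gives a poset map $\varphi$ from the face poset of $\mathcal Y$ to $\cC$. For $y=(X,g\bL_X^F)$, the fibre $\varphi^{-1}(\cC_{\leq y})$ is isomorphic to $\Sigma_X$, so it is $(\dim X-2)$-connected. A chain of $\cC$ with largest term $y$ has dimension at most $\dim X-1$. The carrier lemma yields a map $s:\Delta(\cC)\to\mathcal Y$ sending each such chain into this fibre. Both $\varphi s$ and the identity send the chain into the cone $\Delta(\cC_{\leq y})$, so they are homotopic. Hence the homology of $\cC$ is a summand of that of $\mathcal Y$, and Lemma \ref{lem:transfer} applies.
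\end{proof}

\subsection{Classical groups}

Let $\bG$ be simple of rank greater than $8$. We compute the numbers $\kappa(h,h')$ in the corresponding linear, unitary, symplectic or orthogonal group, replacing type $\mathbf B$ by type $\mathbf C$ if $p=2$. We regard $\GL_n(q)$ as a unitary group over $\mathbb D=\FF_q\times\FF_q$, where ``subspace'' means free submodule. We put $\mathbb D=\FF_{q^2}$ for unitary groups and $\mathbb D=\FF_q$ otherwise. For a non-degenerate space $W$, let $I(W)$ be the group of rational points of its connected isometry group.

The standard description of $e$-split Levi subgroups (see \cite[Section 3]{BMM93} and \cite[Section 3.5]{GM20}) gives two cases.

\emph{The Coxeter case.} Here $\bG$ has type $\mathbf A$ or $\mathbf D$, $e\leq2$ and $\bS=\bT$. Then $\cH$ is the complexified Coxeter arrangement, and the Coxeter complex is a model.

\emph{The monomial case.} In all other cases the natural module is $W_1\perp\dots\perp W_a\perp W_0$, with $\dim W_0\leq\dim W_1$. There are a field $\KK_0=\FF_{q^d}$ and a quadratic \'etale $\KK_0$-algebra $\KK\supseteq\mathbb D$ such that $W_i=\KK$ for $1\leq i\leq a$. The form on $\KK^a$ is the standard Hermitian form composed with an $\FF_q$-linear map.

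The arrangement $\cH$ consists of the hyperplanes $z_i=0$ and $z_i=\xi z_j$ with $\xi^m=1$. Here $m=d$ is the order of $\epsilon\zeta$ in type $\mathbf A^\epsilon$, and $m=2d=\operatorname{lcm}(2,e)$ otherwise. Let $X$ be the flat on which the last $k_0$ coordinates vanish and the others are constant on blocks of sizes $k_1,\dots,k_s$. Then
\[\bL_X^F=\mathrm U_{k_1}(\KK)\times\dots\times\mathrm U_{k_s}(\KK)\times I(W_{a-k_0+1}\perp\dots\perp W_a\perp W_0),\]
where $\mathrm U_k(\KK)$ is $\GL_k(q^d)$ or $\GU_k(q^d)$.

To obtain a model, take as vertices the non-zero vectors whose coordinates are $0$ or $m$-th roots of unity. Put $v\leq w$ if $v$ arises from $w$ by replacing some coordinates by $0$, and let $\Sigma$ be the order complex. It is the barycentric subdivision of a join of $a$ sets of size $m$. Each $\Sigma_X$ is a complex of the same kind, with $\dim X$ in place of $a$. So $\Sigma$ is a model. For a suitable numbering of the $W_i$ and suitable identifications $W_i=\KK$, the walls of a given facet are
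\[z_1=z_2,\quad z_2=z_3,\quad\dots,\quad z_{a-1}=z_a,\quad z_a=0.\]
We join consecutive walls in this list by an edge, and call the last two the \emph{end pair}.

In both cases the walls of a facet are the vertices of a tree of valency at most three. For non-adjacent walls $\bL_{h\cap h'}^F=\bL_h^F\bL_{h'}^F$, so $\kappa(h,h')=0$. For adjacent walls other than the end pair, $\kappa(h,h')$ is computed in a group $\GL_3^\pm(q^d)$, with $d=1$ in the Coxeter case. It is thus at most $\varepsilon_2(q)$. The end pair needs a separate argument, because $d$ is unbounded.

\begin{lem}\label{lem:end}
If $q$ exceeds a suitable absolute constant, then the end pair satisfies $\kappa(h,h')\leq1-10^{-4}$.
\end{lem}

\begin{proof}
Put $W=W_{a-1}\perp W_a\perp W_0$. After removing a common direct factor, we have to bound $\kappa(H;H_1,H_2)$ for
\[H=I(W),\qquad H_1=\mathrm U_2(\KK)\times I(W_0),\qquad H_2=\mathrm U_1(\KK)\times I(W_a\perp W_0).\]
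The algebraic groups underlying $H_1$ and $H_2$ generate the one underlying $H$. Indeed, their Weyl groups generate its Weyl group, and their roots represent all orbits of roots. For $d\leq3$ the rank is bounded and Lemma \ref{lem:angle} applies. So let $d\geq4$.

Let $\Omega$ be the set of long root subgroups of $H$. These have order $q$ and correspond to the totally singular subspaces $R$ of dimension $t$, where $t=2$ in the orthogonal case and $t=1$ otherwise. The subgroup attached to $R$ lies in $I(W')$ for every non-degenerate $W'\supseteq R$.

Fix a subspace $R_1\subseteq W_{a-1}=\KK$ of dimension $t$. We take it arbitrary in the symplectic case, non-degenerate in the linear and unitary cases, and a hyperbolic plane in the orthogonal case. For $\beta\in\KK$ consider
\[R=\{(x,\beta x)\mid x\in R_1\}\subseteq W_{a-1}\perp W_a.\]
That $R$ be totally singular amounts to at most three homogeneous $\FF_q$-linear conditions on $\gamma=1+\beta\bar\beta\in\KK_0$. As $d\geq4$ and $q\geq3$, there is a solution $\gamma\neq0,1$. The norm map of $\KK/\KK_0$ is surjective, so this solution comes from a unit $\beta$. The $\KK$-line $\KK(1,\beta)$ is non-degenerate, so it equals $gW_a$ for some $g\in\mathrm U_2(\KK)$. Hence the root subgroup of $R$ lies in $gH_2g^{-1}$.

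Let $\Omega'$ be the orbit of this root subgroup under $J=I(W_{a-1})\times I(W_a\perp W_0)$. By Witt's theorem, $\Omega'$ corresponds to the set of all graphs of injective anti-isometries from subspaces of $W_{a-1}$ isometric to $R_1$ into $W_a\perp W_0$. Write $n=\dim W$. Counting such graphs shows that, up to absolute constant factors, both $|\Omega'|$ and $|\Omega|$ are
\[q^{2n-3}\ \text{(linear and unitary)},\qquad q^{n-1}\ \text{(symplectic)},\qquad q^{2n-7}\ \text{(orthogonal)}.\]
Thus $|\Omega'|\geq\theta|\Omega|$ for an absolute constant $\theta>0$. If $s\in H_1$ interchanges $W_{a-1}$ and $W_a$, then $J\subseteq sH_2s^{-1}H_2$. So each element of a member of $\Omega'$ is a word in $H_1\cup H_2$ with at most six letters from $H_1$.

Suppose that $\kappa>1-10^{-4}$. Then some unitary representation of $H$ without non-zero fixed vectors contains unit vectors $v$ and $w$, fixed by $H_2$ and $H_1$ respectively, with $\|v-w\|<1/50$. Each element of $H_1$ moves $v$ by less than $1/25$. So each element of a member $Q$ of $\Omega'$ moves $v$ by less than $1/4$, and $\|P_Qv\|\geq3/4$. Therefore
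\[\frac1{|\Omega|}\sum_{Q\in\Omega}\langle P_Qv,v\rangle\geq\frac\theta2.\]

On the other hand, let $H^+$ be the quasisimple group $O^{p'}(H)$. Since $H=H^+H_2$, the vector $v$ is orthogonal to the $H^+$-fixed vectors. By Gluck's theorem \cite{Glu95} there is an absolute constant $C$ such that $|\chi(u)|\leq Cq^{-1/2}\chi(1)$ for every non-central $u\in H^+$ and every non-trivial irreducible character $\chi$ of $H^+$. The element $|\Omega|^{-1}\sum_QP_Q$ is central in the group algebra of $H^+$. It therefore acts on each non-trivial irreducible module as a scalar of size at most $q^{-1}+Cq^{-1/2}$. This is a contradiction for large $q$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) It suffices to find $q_0$ such that every finite reductive group with $q\geq q_0$ satisfies \eqref{eq:V} for all $e$. By Section \ref{sec:generic} and the K\"unneth formula for joins, we may assume that $\bG$ is simple and adjoint. Proposition \ref{prop:bounded} deals with rank at most $8$.

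For larger rank, take $q$ so large that Lemma \ref{lem:end} holds and $\varepsilon_2(q)<10^{-5}$. Each row of a cosine matrix has at most three non-zero off-diagonal entries, and at most one of them comes from an end pair. The matrix is thus strictly diagonally dominant, hence positive definite. Now apply Proposition \ref{prop:criterion}.

(ii) The groups listed are simply laced and have a maximal torus on which $\phi=-1$. Their $2$-split Levi subgroups inherit both properties. For such a group $\cH$ is the complexified Coxeter arrangement, and we use the Coxeter complex as a model. Non-adjacent walls have $\kappa=0$. For adjacent walls, $\kappa$ is computed in $\GU_3(q)$. It is the second singular value of the normalised incidence matrix between non-isotropic points and non-degenerate lines (compare \cite{PW22}).

The unnormalised matrix has row and column sums $q^2-q$. It is a submatrix of the incidence matrix $B$ of the projective plane over $\FF_{q^2}$, which satisfies $\|Bv\|=q\|v\|$ for vectors $v$ with coordinate sum zero. Hence $\kappa\leq1/(q-1)$, which is at most $1/2$ for $q\geq3$. The hypothesis of Proposition \ref{prop:criterion} follows, because the Cartan matrix is positive definite.

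For $q=2$, take a $2$-split Levi subgroup $\bL$ of type ${}^2\mathbf A_2$. The twelve non-isotropic points of $\FF_4^3$ fall into four disjoint orthogonal frames. So $\cL_2^\star(\bL,F)$ is one-dimensional and has four components, and \eqref{eq:V} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Part (i) follows from Theorems \ref{thm:A} and \ref{thm:D}. In (ii) we may assume that $\ell\nmid|Z(\bG)^F|$, since otherwise the complex is contractible. Let $E\neq1$ be $e$-isolated of order $\ell^r$. The building $\mathcal B(E)$ has reduced homology only in degree $r-2$. By Theorem \ref{thm:D}, the cone attached for $E$ in Theorem \ref{thm:B} has rational homology relative to its base only in degree $r+a_e(C_\bG^\circ(E))-1$. The initial complex $\Delta(\cL_e^\star(\bG,F))$ accounts for $E=1$. The long exact sequences of the successive attachments complete the proof.
\end{proof}

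\end{document}
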